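\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\Sph}{\mathbb S}
\newcommand{\A}{\mathscr A}
\newcommand{\D}{\mathcal D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Ln}{\mathcal L^n}
\newcommand{\hs}{\mathcal H^{n-1}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\dist}{\operatorname{dist}}

\title{Truncation of jumps and stochastic homogenisation in $BV$ and $BD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

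\begin{document}

\begin{abstract}
We prove deterministic and stochastic homogenisation theorems for free-discontinuity functionals with linear growth, depending either on the gradient or on its symmetric part only. The integrands need not be continuous in any variable. Apart from the growth conditions, we only ask that the recession function of the volume integrand and the slope at zero of the surface integrand be uniform limits, and we show by examples that neither uniformity can be dropped. The main tool is a truncation theorem, valid in $BD$, which removes all large jumps of a function at an arbitrarily small relative cost.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the limit, as $\e\to0+$, of the random functionals
\begin{equation}\label{intro}
E_\e(\om)(u,A)=\int_A f(\om,\tfrac x\e,e(u))\,dx+\int_{J_u\cap A}g(\om,\tfrac x\e,[u],\nu_u)\,d\hs ,
\end{equation}
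where $f$ and $g$ are stationary and grow linearly in $e(u)$ and in the jump $[u]$. Two settings are treated together. In the first, $e(u)$ is the approximate gradient and the limit lives in $BV$. In the second, $e(u)$ is the approximate symmetric gradient and the limit lives in the space $BD$ of functions of bounded deformation, as is natural for plasticity and cohesive fracture at small strains. A term depending on the Cantor part of the derivative may be added to \eqref{intro}.

In $BV$ the almost sure $\Gamma$-convergence of \eqref{intro} was proved by Cagnetti, Dal Maso, Scardia, and Zeppieri \cite[Theorem 3.18]{CDSZ}, building on the global method of \cite{BFM} and on \cite{DMM,CDSZstoc}. They assume that $f$ and $g$ are continuous in $e(u)$ and $[u]$, with prescribed moduli, that $f$ approaches its recession function $f^\infty$ at an algebraic rate, and that the slope $g_0$ of $g$ at zero is a uniform limit. Their approach was adapted to bounded surface terms in \cite{DMT,DMD1}. Degenerate volume energies are studied in \cite{RZ}.

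In $BD$, energies without a surface term were homogenised in \cite{CFV}. The closest result to ours is that of Dal Maso and Donati \cite{DMD2}. They treat \eqref{intro} when $g$ is positively $1$-homogeneous in the jump, and for more general $g$ they replace the surface integrand by $\e g(\om,x/\e,[u]/\e,\nu_u)$. They point out that the scaling in \eqref{intro} is beyond their technique, because the truncation arguments used in $BV$ could not be extended to $BD$. We solve this problem and, at the same time, remove the continuity and rate assumptions from the result in $BV$.

\subsection{The deterministic result}
The homogenised volume integrand is obtained from a cell problem for the pair $(f,g_0)$, and the homogenised surface integrand from a cell problem for $(f^\infty,g)$. Theorem~\ref{t:det} states that, if these cell problems have limits independent of the position of the cell, then $E_\e$ $\Gamma$-converges to an integral functional on $BV$ or $BD$.

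The delicate point is the replacement of $g$ by $g_0$, which is legitimate only for small jumps. In $BV$ large jumps are removed by composing $u$ with a cut-off in the target \cite{BBBF}, an operation that does not preserve $BD$. In Theorem~\ref{t:trunc} we cut in the domain instead: $u$ is replaced by a Whitney extension on a superlevel set of a fractional maximal function. This is modelled on Lipschitz truncation (see \cite{AF}, and \cite{BDG,BC} for $BV$ and for symmetric gradients). The new point is that the cost is an arbitrarily small fraction of the energy, although the derivative may concentrate on the set that is removed. To obtain this we combine a good-$\lambda$ estimate with a Poincar\'e inequality that almost ignores sets of small $(n-1)$-dimensional content. The latter is proved by slicing, an idea that we take from the Korn--Poincar\'e inequalities for small jump sets of \cite{CCF,CCS}.

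\subsection{The stochastic result}
For stationary integrands the limits of the cell problems exist almost surely, and this gives our main result, Theorem~\ref{t:main}. Besides growth, its only hypotheses are that $f^\infty$ and $g_0$ are uniform limits. It is natural to ask whether these can be removed too. For the scaling of \cite{DMD2} they can (Theorem~\ref{t:other}). For \eqref{intro} they cannot: Theorem~\ref{t:ex} gives an ergodic medium, with $f$ convex, $g$ concave in $|[u]|$, and $f^\infty$ a locally uniform limit, for which almost surely there is no $\Gamma$-limit. It also gives a periodic medium for which the same happens because $g_0$ is only a pointwise limit. Bounded surface terms and degenerate growth are not considered here.

\subsection{Outline of the paper}
Sections \ref{s:not} and \ref{s:set} contain the notation and the statements. The truncation theorem is proved in Section \ref{s:trunc} and applied in Section \ref{s:gamma} to compare $\Gamma$-limits. The volume and Cantor terms are identified in Section \ref{s:vol}, and the surface term in Section \ref{s:surf}. Section \ref{s:stoc} deals with random integrands, Section \ref{s:ex} with the counterexamples, and the Appendix with measurability.

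\section{Notation}\label{s:not}

\begin{itemize}
\item[(a)] Let $n\ge2$. In the \emph{$BV$ setting}, $m\ge1$, $\M=\R^{m\times n}$, and $\pi\xi=\xi$. In the \emph{$BD$ setting}, $m=n$, $\M$ is the space of symmetric matrices, and $\pi\xi=\frac12(\xi+\xi^T)$. In both we write $a\odot b:=\pi(a\otimes b)$, so that $|a||b|/\sqrt2\le|a\odot b|\le|a||b|$.
\item[(b)] $\A$ is the family of bounded open subsets of $\R^n$, $|B|=\Ln(B)$, and $\om_d$ is the volume of the unit ball of $\R^d$. Balls $B_r(x)$ are open. For $A\in\A$ and $d>0$ we set $A_d:=\{x\in A:\dist(x,\partial A)<d\}$.
\item[(c)] $Q:=(-\frac12,\frac12)^n$, $Q_\rho(x):=x+\rho Q$, and $Q^\nu_\rho(x):=x+\rho R_\nu Q$, where $\nu\mapsto R_\nu\in O(n)$ is any Borel map with $R_\nu e_n=\nu$.
\item[(d)] $\ell_\xi(y):=\xi y$. The function $u_{x,\zeta,\nu}$ equals $\zeta$ on $\{y:(y-x)\cdot\nu\ge0\}$ and $0$ elsewhere.
\item[(e)] $\D u:=\pi(Du)$, and $X(A)$ is the space of all $u\in L^1(A,\R^m)$ such that $\D u$ is a bounded measure. Thus $X=BV$ or $X=BD$. The kernel $\Nn$ of $\D$ on $\R^n$ consists of the constants or of the infinitesimal rigid motions.
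\item[(f)] The letter $C$ denotes constants depending only on $n$, $m$, and the constants $c_1,c_2$ below.
\end{itemize}

We use the following facts; see \cite{AFP} for $BV$ and \cite{Tem,ACDM} for $BD$.

\begin{itemize}
\item[(X1)] For $u\in X(A)$ the jump set $J_u$ is countably rectifiable with normal $\nu_u$, and
$$\D u=e(u)\Ln+\D^su,\qquad \D^su=[u]\odot\nu_u\,\hs\res J_u+\D^cu,$$
where $\D^cu$ is singular and vanishes on sets that are $\sigma$-finite for $\hs$. The set $\Theta_u:=\{x:\limsup_{r\to0+}r^{1-n}|\D u|(B_r(x))>0\}$ is $\sigma$-finite for $\hs$, hence negligible for $\Ln+|\D^cu|$.
\item[(X2)] If $\mu$ is a finite measure with $\mu\res J_u=\theta\,\hs\res J_u$, then for $\hs$-a.e.\ $x\in J_u$ the measures $r^{1-n}\mu(x+r\,\cdot)$ converge locally weakly$^*$ to $\theta(x)\hs\res\nu_u(x)^\perp$ as $r\to0+$.
\item[(X3)] If $B$ is a ball or a cube of diameter $r$, then $X(B)$ embeds compactly in $L^1$ and $\dist_{L^1(B)}(u,\Nn)\le Cr|\D u|(B)$. If $z\in X(\R^n)$ vanishes outside $B$, then $\|z\|_{L^1}\le Cr|\D z|(\R^n)$. Every $u\in X(A)$ is the $L^1$-limit of smooth functions $u_i$ with $|\D u_i|(A)\to|\D u|(A)$.
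\item[(X4)] For $p\in\Sph^{n-1}$ and $y\in p^\perp$ let $u^p_y(t):=u(y+tp)$ in the $BV$ setting and $u^p_y(t):=u(y+tp)\cdot p$ in the $BD$ setting. Let $S^p_y:=\{t:y+tp\in S\}$. Then $\int_{p^\perp}|Du^p_y|(S^p_y)\,dy\le|\D u|(S)$ for every Borel set $S\subset A$. If $A$ is a ball and, for every $p$, almost all slices $u^p_y$ are constant, then $u\in\Nn$.
\item[(X5)] For $|\D^su|$-a.e.\ $x$ the matrix $\frac{d\D u}{d|\D u|}(x)$ has the form $a\odot b$ (see \cite{Alb,DPR}).
\end{itemize}

\section{Setting of the problem and main results}\label{s:set}

\subsection{The functionals}
We fix constants $0<c_1\le c_2$.

\begin{defn}\label{d:int}
$\mathcal F$ is the class of Borel functions $f\colon\R^n\times\M\to[0,+\infty)$ with
$$c_1|\xi|\le f(x,\xi)\le c_2(|\xi|+1).$$
$\mathcal G$ is the class of Borel functions $g\colon\R^n\times\R^m\times\Sph^{n-1}\to[0,+\infty)$ with
$$c_1|\zeta\odot\nu|\le g(x,\zeta,\nu)\le c_2|\zeta\odot\nu|,\qquad g(x,\zeta,\nu)=g(x,-\zeta,-\nu).$$
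$\mathcal K$ consists of the Borel functions $k\colon\R^n\times\{\xi\in\M:|\xi|=1\}\to[c_1,c_2]$ and of the function $k\equiv+\infty$.
\end{defn}

For $f\in\mathcal F$, $g\in\mathcal G$, $k\in\mathcal K$, $A\in\A$, and $u\in X(A)$ we set
$$E^{f,g}(u,A):=\int_Af(x,e(u))\,dx+\int_{J_u\cap A}g(x,[u],\nu_u)\,d\hs+\int_Ak\Big(x,\frac{d\D^cu}{d|\D^cu|}\Big)d|\D^cu|,$$
and $E^{f,g}(u,A):=+\infty$ for the other $u\in L^1_{\rm loc}(\R^n,\R^m)$. We omit $k$ from the notation because it is never modified. The choice $k\equiv+\infty$ gives the functionals on $SBV$ of \cite{CDSZ}, while $k=f^\infty$ gives those of \cite{DMD2}.

We call $u$ \emph{admissible} in $A$ if $E^{f,g}(u,A)<+\infty$. This means that $u\in X(A)$ and, when $k\equiv+\infty$, that $\D^cu=0$. For such $u$, $E^{f,g}(u,\cdot)$ is a measure on $A$, lying between $c_1|\D u|$ and $c_2(|\D u|+\Ln)$. For admissible $w$ we define
$$\mm^{f,g}(w,A):=\inf\{E^{f,g}(u,A):u=w\text{ near }\partial A\}.$$
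This value does not change if an element of $\Nn$ is added to $w$. We denote by $E_\e$ the functional with integrands $f(\frac x\e,\xi)$, $g(\frac x\e,\zeta,\nu)$, $k(\frac x\e,\xi)$. All $\Gamma$-limits are taken in $L^1_{\rm loc}(\R^n,\R^m)$.

We consider two further conditions.
\begin{itemize}
\item[(F)] The limit $f^\infty(x,\xi):=\lim_{t\to+\infty}\frac1tf(x,t\xi)$ exists, uniformly for $x\in\R^n$ and $|\xi|=1$.
\item[(G)] The limit $g_0(x,\zeta,\nu):=\lim_{t\to0+}\frac1tg(x,t\zeta,\nu)$ exists, uniformly for $x\in\R^n$ and $|\zeta|=|\nu|=1$.
\end{itemize}
They imply that $f^\infty\in\mathcal F$, that $g_0\in\mathcal G$, and that for every $\eta>0$ there are $C_\eta,\delta_\eta>0$ with
\begin{equation}\label{FG}
|f-f^\infty|\le\eta|\xi|+C_\eta\quad\text{everywhere},\qquad |g-g_0|\le\eta|\zeta\odot\nu|\quad\text{for }|\zeta|\le\delta_\eta .
\end{equation}

\begin{rem}
Condition (G) is $(g5)$ of \cite{CDSZ}, and (F) is weaker than $(f5)$ there. We have no counterpart of the continuity conditions $(f2)$ and $(g2)$. (As printed in the first arXiv version, $(g2)$ needs an amendment, since for $\zeta_1=0$ it forces $\sigma_2\ge1$ on $(0,+\infty)$. The form of the amendment is irrelevant here.) A lower bound $f\ge c_1|\xi|-c$ is also covered, by adding $c$ to $f$.
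\end{rem}

\subsection{Statement of the results}

\begin{thm}[Deterministic homogenisation]\label{t:det}
Let $f\in\mathcal F$ satisfy {\rm(F)}, let $g\in\mathcal G$ satisfy {\rm(G)}, and let $k\in\mathcal K$. Assume that for all $x,\xi,\zeta,\nu$ the limits
\begin{equation}\label{cell}
f_{\rm hom}(\xi):=\lim_{r\to+\infty}\frac{\mm^{f,g_0}(\ell_\xi,Q_r(rx))}{r^n},\qquad
g_{\rm hom}(\zeta,\nu):=\lim_{r\to+\infty}\frac{\mm^{f^\infty,g}(u_{rx,\zeta,\nu},Q^\nu_r(rx))}{r^{n-1}}
\end{equation}
exist and do not depend on $x$. Then $f_{\rm hom}\in\mathcal F$ satisfies {\rm(F)}, $g_{\rm hom}\in\mathcal G$ satisfies {\rm(G)}, and
\begin{equation}\label{cellinf}
f^\infty_{\rm hom}(\xi)=\lim_{r\to+\infty}r^{-n}\mm^{f^\infty,g_0}(\ell_\xi,Q_r(rx)).
\end{equation}
For every $A\in\A$ the functionals $E_\e(\cdot,A)$ $\Gamma$-converge, as $\e\to0+$, to the functional given by
\begin{equation}\label{Ehom}
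E_{\rm hom}(u,A):=\int_Af_{\rm hom}(e(u))\,dx+\int_{J_u\cap A}g_{\rm hom}([u],\nu_u)\,d\hs+\int_Af^\infty_{\rm hom}\Big(\frac{d\D^cu}{d|\D^cu|}\Big)d|\D^cu|
\end{equation}
if $u\in X(A)$, and by $+\infty$ otherwise.
\end{thm}

Let $(\Omega,\mathcal T,P)$ be a probability space, which we may assume complete, and let $(\tau_z)_{z\in\Z^n}$ be a group of $P$-preserving transformations. We call $f,g,k$ \emph{stationary random integrands} if they are jointly measurable in $\om$ and the other variables, belong to $\mathcal F,\mathcal G,\mathcal K$ for every $\om$, and satisfy
$$f(\om,x+z,\xi)=f(\tau_z\om,x,\xi)\qquad\text{for every }z\in\Z^n,$$
with the same identity for $g$ and $k$. Periodic integrands are a special case.

\begin{thm}[Stochastic homogenisation]\label{t:main}
Let $f,g,k$ be stationary random integrands such that {\rm(F)} and {\rm(G)} hold for every $\om$, with rates that may depend on $\om$. Then there is $\Omega'\in\mathcal T$, with $P(\Omega')=1$, such that for every $\om\in\Omega'$ the limits \eqref{cell} exist for all $x,\xi,\zeta,\nu$ and are independent of $x$. They are measurable in $\om$, and for every $\om\in\Omega'$ and $A\in\A$ the functionals $E_\e(\om)(\cdot,A)$ $\Gamma$-converge to $E_{\rm hom}(\om)(\cdot,A)$, defined by \eqref{Ehom}.

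If $(\tau_z)$ is ergodic, then $E_{\rm hom}$ is deterministic, and the minimum values in \eqref{cell} and \eqref{cellinf} may be replaced by their expectations.
\end{thm}

For the scaling of \cite{DMD2} the growth conditions suffice.

\begin{thm}\label{t:other}
Let $f,g,k$ be arbitrary stationary random integrands, and let $\widetilde E_\e(\om)$ be defined as $E_\e(\om)$, but with surface integrand $\e g(\om,\frac x\e,\frac\zeta\e,\nu)$. Almost surely the limit $h(\om,\xi):=\lim_{r\to+\infty}r^{-n}\mm^{f,g}_\om(\ell_\xi,Q_r(0))$ exists for every $\xi$ and, for every $A\in\A$, $\widetilde E_\e(\om)(\cdot,A)$ $\Gamma$-converges to the functional equal to
$$\int_Ah(\om,e(u))\,dx+\int_Ah^\infty\Big(\om,\frac{d\D^su}{d|\D^su|}\Big)d|\D^su|$$
on $X(A)$ and to $+\infty$ elsewhere. Here $h^\infty(\om,\xi):=\limsup_{t\to+\infty}\frac1th(\om,t\xi)$.
\end{thm}

In Theorem~\ref{t:main}, on the contrary, both uniformity conditions are needed, even in the scalar case.

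\begin{thm}[Failure of homogenisation]\label{t:ex}
Consider the $BV$ setting with $n=2$, $m=1$, $k\equiv+\infty$, and $A=(0,1)^2$.
\begin{itemize}
\item[(a)] There are stationary ergodic integrands such that $f$ is convex in $\xi$, $g$ is concave in $|\zeta|$, {\rm(G)} holds, and the limit in {\rm(F)} is locally uniform in $x$, but almost surely $E_\e(\om)(\cdot,A)$ has no $\Gamma$-limit.
\item[(b)] There are periodic integrands such that {\rm(F)} holds and the limit in {\rm(G)} exists at every point, but $E_\e(\cdot,A)$ has no $\Gamma$-limit.
\end{itemize}
In both cases $f$ and $g$ are uniformly Lipschitz in $\xi$ and $\zeta$.
\end{thm}

\section{Truncation of the jumps}\label{s:trunc}

For a finite positive Borel measure $\lambda$ on $\R^n$ and $t>0$ we consider the bounded open set
$$U_t(\lambda):=\{x\in\R^n:\lambda(B_r(x))>t\,r^{n-1}\text{ for some }r>0\}.$$

\begin{thm}[Truncation]\label{t:trunc}
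For every $\eta\in(0,1)$ there is $\Lambda=\Lambda(\eta,n,m)$ with the following property. Let $A\in\A$ and $u\in X(A)$, and let $\lambda$ and $t$ be such that $U_t:=U_t(\lambda)\subset A$. Then there are an open set $U\subset U_t$ and a function $v\in X(A)$ such that
\begin{itemize}
\item[(a)] $v=u$ a.e.\ in $A\setminus U$, and $\D v\res(A\setminus U)=\D u\res(A\setminus U)$;
\item[(b)] $v$ is smooth in $U$, and $|\D v|(U)\le\eta|\D u|(U_t)$;
\item[(c)] $\|v-u\|_{L^1(A)}\le C|U_t|^{1/n}|\D u|(U_t)$;
\item[(d)] if $|\D u|\le\lambda$ on an open set $O\subset A$, then $|[v]|\le\Lambda t$ $\hs$-a.e.\ on $J_v\cap O$.
\end{itemize}
\end{thm}

By (a) and (X1), the functions $u$ and $v$ have the same absolutely continuous, Cantor, and jump parts outside $U$. Since $\zeta\mapsto\zeta\odot\nu$ is injective, they also have the same jumps there, up to $\hs$-negligible sets. So, by (b), $v$ is admissible whenever $u$ is, and for all integrands as in Definition~\ref{d:int}
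\begin{equation}\label{truncE}
E^{f,g}(v,A)\le E^{f,g}(u,A\setminus U)+c_2\big(\eta|\D u|(A)+|U_t|\big).
\end{equation}
The theorem bounds the jumps of $v$; we do not claim that $v$ is bounded. Its proof relies on the following inequality.

\begin{lem}\label{l:poinc}
For every $\kappa>0$ there is $\theta\in(0,1)$ with the following property. Let $B$ be a ball of radius $r$, and let $Z\subset B$ be a Borel set covered by countably many balls whose radii satisfy $\sum_l\rho_l^{n-1}\le\theta r^{n-1}$. Then for every $u\in X(B)$
$$\frac1r\dist_{L^1(B)}(u,\Nn)\le\frac1\theta|\D u|(B\setminus Z)+\kappa|\D u|(B).$$
\end{lem}

\begin{proof}
By scaling we may take $r=1$. Suppose that the statement fails for $\theta=2^{-i}$, for every $i$. After subtracting elements of $\Nn$ and normalising, we find $u_i$ and $Z_i$ such that
$$\|u_i\|_{L^1(B)}=\dist_{L^1(B)}(u_i,\Nn)=1,\qquad|\D u_i|(B)\le1/\kappa,\qquad|\D u_i|(B\setminus Z_i)\le2^{-i}.$$
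By (X3) a subsequence converges in $L^1$ to some $u\in X(B)$ with $\dist_{L^1(B)}(u,\Nn)=1$.

Fix $p\in\Sph^{n-1}$, and let $P_i\subset p^\perp$ be the projection of the union of the balls covering $Z_i$. Then $\hs(P_i)\le\om_{n-1}2^{-i}$ and, by (X4),
$$\int_{p^\perp\setminus P_i}|D(u_i)^p_y|(B^p_y)\,dy\le2^{-i}.$$
Both bounds are summable. Hence for a.e.\ $y$ we have $y\notin P_i$ for large $i$, and $|D(u_i)^p_y|(B^p_y)\to0$. Along a further subsequence $(u_i)^p_y\to u^p_y$ in $L^1$ for a.e.\ $y$, so almost every slice $u^p_y$ is constant. As $p$ is arbitrary, $u\in\Nn$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trunc}]
Let $\kappa>0$, to be chosen later, let $\theta$ be given by Lemma~\ref{l:poinc}, and set $K:=30^{n-1}/\theta$. Fix $s\ge t$ and write $U_s:=U_s(\lambda)$. We take a Whitney covering of $U_s$ (see \cite[Chapter VI]{Stein}). It is a locally finite family of balls $B_i=B_{r_i}(x_i)$, with $4r_i=\dist(x_i,\R^n\setminus U_s)$ and with overlap bounded by $C$, together with a partition of unity $\varphi_i\in C_c^\infty(B_i)$ on $U_s$ such that $|\nabla\varphi_i|\le C/r_i$.

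\smallskip
\emph{Step 1: $U_{Ks}$ is small in every $B_i$.} Choose $y\notin U_s$ with $|y-x_i|=4r_i$. If $x\in B_i\cap U_{Ks}$, there is $\rho$ with $\lambda(B_\rho(x))>Ks\rho^{n-1}$. If $\rho\ge r_i$, then
$$\lambda(B_\rho(x))\le\lambda(B_{6\rho}(y))\le6^{n-1}s\rho^{n-1},$$
which is impossible. So $\rho<r_i$ and $B_\rho(x)\subset B_{6r_i}(y)$. By Vitali's lemma we can select disjoint balls of this kind, with radii $\rho_l$, whose fivefold enlargements cover $B_i\cap U_{Ks}$. Then
$$\sum_l(5\rho_l)^{n-1}\le\frac{5^{n-1}}{Ks}\lambda(B_{6r_i}(y))\le\theta r_i^{n-1}.$$
Let $a_i\in\Nn$ be a best approximation of $u$ in $L^1(B_i)$. By (X3) and Lemma~\ref{l:poinc},
\begin{equation}\label{two}
\frac1{r_i}\|u-a_i\|_{L^1(B_i)}\le\min\Big\{C|\D u|(B_i),\ \frac1\theta|\D u|(B_i\setminus U_{Ks})+\kappa|\D u|(B_i)\Big\}.
\end{equation}

\emph{Step 2: the extension.} Let $v_s:=u+\sum_i\varphi_i(a_i-u)$. The $i$-th term of the series has compact support in $B_i$. By the first bound in \eqref{two}, its $L^1$ norm is at most $Cr_i|\D u|(B_i)$ and the mass of its derivative $\D$ is at most $C|\D u|(B_i)$. Therefore the series converges in the norm of $X(A)$, and $\D(v_s-u)$ is concentrated on $U_s$. Since $r_i\le C|U_t|^{1/n}$, the pair $(U_s,v_s)$ satisfies (a) and (c).

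In $U_s$ we have $v_s=\sum_i\varphi_ia_i$, which is smooth. As $\D a_i=0$ and $\sum_i\nabla\varphi_i=0$, we get $e(v_s)=\sum_i(a_i-u)\odot\nabla\varphi_i$ there. The second bound in \eqref{two} gives
\begin{equation}\label{shell}
|\D v_s|(U_s)\le\frac{C_0}\theta|\D u|(U_s\setminus U_{Ks})+C_0\kappa|\D u|(U_t),\qquad C_0=C_0(n,m).
\end{equation}

\emph{Step 3: choice of the level.} Take $\kappa:=\eta/(2C_0)$ and an integer $N\ge2C_0/(\theta\eta)$. For $s=t,Kt,\dots,K^{N-1}t$ the sets $U_s\setminus U_{Ks}$ are disjoint subsets of $U_t$. For one of these values $|\D u|(U_s\setminus U_{Ks})\le\frac1N|\D u|(U_t)$. With $U:=U_s$ and $v:=v_s$, property (b) follows from \eqref{shell}.

Finally, $\hs$-a.e.\ $x\in J_v\cap O$ lies in $J_u\setminus U_s$, and by (X2)
$$\om_{n-1}|[v](x)\odot\nu_v(x)|=\lim_{r\to0+}r^{1-n}|\D u|(B_r(x))\le s.$$
This proves (d) with $\Lambda:=\sqrt2K^N/\om_{n-1}$.
\end{proof}

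\section{$\Gamma$-limits of subsequences}\label{s:gamma}

In Sections \ref{s:gamma}--\ref{s:surf}, $E_j$ is the functional associated with arbitrary $f_j\in\mathcal F$, $g_j\in\mathcal G$, $k_j\in\mathcal K$, and $\mm_j$ denotes its minimum values.

The fundamental estimate requires only the growth conditions. Let $A',A'',B\in\A$ with $A'\subset\subset A''$, and set $d:=\dist(A',\partial A'')$ and $S:=(A''\setminus A')\cap B$. Let $u$ be admissible in $A''$ and $v$ in $B$. For every $N$ there is a cut-off function $\varphi$ between $A'$ and $A''$ such that
\begin{equation}\label{fund}
E_j(\varphi u+(1-\varphi)v,A'\cup B)\le\Big(1+\frac CN\Big)\big(E_j(u,A'')+E_j(v,B)\big)+\frac CN|S|+\frac Cd\|u-v\|_{L^1(S)}.
\end{equation}
To see this, take $N$ cut-off functions which pass from $1$ to $0$ in disjoint layers and have gradients bounded by $CN/d$. In each layer use the upper bound for $E_j$ and the inequality
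$$|\D(\varphi u+(1-\varphi)v)|\le|\D u|+|\D v|+|\nabla\varphi||u-v|\Ln,$$
and then average over the layers.

\begin{prop}\label{p:comp}
There are a subsequence and a functional $F$ such that $E_j(\cdot,A)$ $\Gamma$-converges to $F(\cdot,A)$ for every $A\in\A$. The functional $F$ is local, lower semicontinuous, and invariant under the addition of elements of $\Nn$. If $u\notin X(A)$, then $F(u,A)=+\infty$. If $u\in X(A)$, then $F(u,\cdot)$ extends to a Borel measure on $A$, and
\begin{equation}\label{bounds}
c_1|\D u|\le F(u,\cdot)\le c_2(|\D u|+\Ln).
\end{equation}
\end{prop}

\begin{proof}
The bounds hold on open sets for the $\Gamma$-liminf and the $\Gamma$-limsup, by the lower semicontinuity of $|\D u|(A)$ and by the smooth approximation in (X3). Given these bounds and \eqref{fund}, the statement is the outcome of the localisation method \cite[Chapters 16 and 18]{DM}, as in \cite[Theorem 5.1]{CDSZ}.
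\end{proof}

From now on we assume that $E_j$ $\Gamma$-converges to $F$ in this sense.

\begin{lem}\label{l:cell}
{\rm(a)} If $w$ is admissible in $A\in\A$, $u\in X(A)$, and $d>0$, then
$$\limsup_{j}\mm_j(w,A)\le F(u,A)+c_2(|\D w|+\Ln)(A_d)+\frac Cd\|u-w\|_{L^1(A_d)}.$$
{\rm(b)} Let $R$ be an open cube, and let $w$ be admissible in a neighbourhood of $\overline R$, with $|\D w|(\partial R)=0$. Then there is $z\in X(\R^n)$, vanishing outside $R$, such that $F(w+z,\overline R)\le\liminf_j\mm_j(w,R)$.
\end{lem}

\begin{proof}
For (a), apply \eqref{fund} to a recovery sequence for $F(u,A)$ and to $w$, with $A''=A$, $A'=\{x\in A:\dist(x,\partial A)>d/2\}$, and $B=A_d$. The resulting functions equal $w$ near $\partial A$. Let $j\to+\infty$ and then $N\to+\infty$.

For (b), let $w+z_j$ be minimisers for $\mm_j(w,R)$ up to an error $1/j$, with $z_j$ extended by zero. By (X3), along a subsequence realising the liminf, $z_j\to z$ in $L^1$ for some $z\in X(\R^n)$. For every slightly larger cube $R'$ we obtain
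$$F(w+z,R')\le\liminf_j\mm_j(w,R)+c_2(|\D w|+\Ln)(R'\setminus R),$$
and we let $R'$ decrease to $\overline R$.
\end{proof}

Although the integrands may be discontinuous, the limit is Lipschitz.

\begin{lem}\label{l:lip}
For $u,v\in X(A)$ and every Borel set $B\subset A$ we have $|F(u,B)-F(v,B)|\le C|\D(u-v)|(B)$.
\end{lem}

\begin{proof}
Let $z:=v-u$ and $A'\subset\subset A$. Take a grid of cubes of small side $\rho$ such that $|\D u|$ vanishes on the union $\Sigma$ of their faces. For each cube $R$ meeting $A'$, let $a_R\in\Nn$ be a best $L^1$ approximation of $z$ on the concentric cube $3R$, and set $z_\rho:=a_R$ on $R$. If $R$ and $R'$ share a face, then by (X3) and the equivalence of norms on affine maps
$$\int_{\partial R\cap\partial R'}|a_R-a_{R'}|\,d\hs\le\frac C\rho\|a_R-a_{R'}\|_{L^1(R)}\le C|\D z|(3R\cup3R').$$
Thus $|\D z_\rho|(A')\le C|\D z|(A)$, and $z_\rho\to z$ in $L^1(A')$ as $\rho\to0+$. The measures $F(u+z_\rho,\cdot)$ and $F(u,\cdot)$ agree on $A'\setminus\Sigma$. On $\Sigma$ the first is at most $c_2|\D z_\rho|$, by \eqref{bounds}. Lower semicontinuity gives $F(v,A')\le F(u,A)+C|\D z|(A)$. We let $A'$ increase to $A$. The same argument applies to every open subset of $A$, so the conclusion follows by outer regularity and symmetry.
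\end{proof}

The next proposition is where truncation is used.

\begin{prop}[Comparison]\label{p:compare}
Let $E_j'$ be associated with $f_j',g_j',k_j$, and assume that it $\Gamma$-converges to $F'$. Let $u\in X(A_0)$, with $A_0\in\A$.
\begin{itemize}
\item[(a)] Suppose that $g_j'=g_j$, and that for every $\eta>0$ there is $C_\eta$ with $|f_j-f_j'|\le\eta|\xi|+C_\eta$ for all $j$. Then $F(u,\cdot)=F'(u,\cdot)$ on $J_u$.
\item[(b)] Suppose that $f_j'=f_j$, and that for every $\eta>0$ there is $\delta>0$ with $|g_j-g_j'|\le\eta|\zeta\odot\nu|$ for $|\zeta|\le\delta$ and all $j$. Then $F(u,\cdot)=F'(u,\cdot)$ on $A_0\setminus J_u$.
\end{itemize}
\end{prop}

\begin{proof}
In case (a) we have $F'\le(1+\eta/c_1)F+C_\eta\Ln$ on open sets, hence on Borel sets. Since $|J_u|=0$, the claim follows by symmetry.

We turn to (b). Fix $\eta\in(0,1)$, let $\delta$ be as in the statement and $\Lambda$ as in Theorem~\ref{t:trunc}, and set $t:=\delta/\Lambda$ and $\mu:=F(u,\cdot)$.

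\smallskip
\emph{Step 1: reduction to good compact sets.} Let $B\subset A_0\setminus J_u$ be a Borel set. By (X1) and \eqref{bounds}, $r^{1-n}\mu(B_r(x))\to0$ for $(|\D u|+\Ln)$-a.e.\ $x\in B$. By Egorov's theorem, $B$ is, up to a $(|\D u|+\Ln)$-negligible set, a countable disjoint union of compact sets $K$ with the following property: for some $r_K\ge\operatorname{diam}K$ we have $\mu(B_{3r}(x))\le\frac12c_1tr^{n-1}$ whenever $x\in K$ and $r\le r_K$. Each of these sets satisfies
\begin{equation}\label{good}
\mu(K\cap\overline B_r(y))\le\tfrac12c_1t\,r^{n-1}\qquad\text{for all }y\in\R^n\text{ and }r>0.
\end{equation}
It suffices to prove that $F'(u,K)\le(1+C\eta)\mu(K)$ for such $K$. We can then sum over $K$, let $\eta\to0+$, and exchange the roles of $F$ and $F'$.

\smallskip
\emph{Step 2: the set to be removed is small.} Let $A$ be open, with $K\subset A\subset A_0$. Let $u_j$ be a recovery sequence for $F(u,A)$, and set $\mu_j:=E_j(u_j,\cdot)$. Then $\mu_j(A)\to\mu(A)$ and $\liminf_j\mu_j(O)\ge\mu(O)$ for open $O\subset A$. Consequently $\limsup_j\mu_j(H)\le\mu(H)$ for compact $H\subset A$. By a diagonal argument there are $d_j\to0+$ such that the open $d_j$-neighbourhoods $O_j\subset A$ of $K$ satisfy $\liminf_j\mu_j(O_j)\ge\mu(K)$. Therefore
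\begin{equation}\label{outside}
\limsup_j\mu_j(A\setminus O_j)\le\mu(A\setminus K).
\end{equation}
Let $\lambda_j:=c_1^{-1}\mu_j\res O_j$. Let $\rho_j$ be the supremum of the radii $r$ such that $\lambda_j(B_r(y))>tr^{n-1}$ for some $y$, with $\rho_j:=0$ if there is none. These radii and the corresponding centres are bounded uniformly in $j$.

We claim that $\rho_j\to0$. Otherwise a subsequence of such balls converges to a ball $B_r(y)$ with $r>0$. Taking for $H$ small closed neighbourhoods of $K\cap\overline B_r(y)$, we get $\mu(K\cap\overline B_r(y))\ge c_1tr^{n-1}$, against \eqref{good}.

It follows that $U_t(\lambda_j)\subset A$ for large $j$. Moreover, Vitali's lemma gives $|U_t(\lambda_j)|\le C\rho_j\lambda_j(\R^n)/t\to0$.

\smallskip
\emph{Step 3: conclusion.} Apply Theorem~\ref{t:trunc} to $u_j$ and $\lambda_j$, obtaining $U^j$ and $v_j$. By (c), $v_j\to u$ in $L^1(A)$. Since $|\D u_j|\le\lambda_j$ on $O_j$, by (d) the jumps of $u_j$ in $O_j\setminus U^j$ do not exceed $\delta$. On $A\setminus O_j$ we use $g_j'\le(c_2/c_1)g_j$. Then \eqref{truncE} yields
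$$E_j'(v_j,A)\le\mu_j(A)+\eta|\D u_j|(A)+\frac{c_2}{c_1}\mu_j(A\setminus O_j)+c_2\big(\eta|\D u_j|(A)+|U_t(\lambda_j)|\big).$$
By \eqref{outside} we obtain $F'(u,A)\le(1+C\eta)\mu(A)+C\mu(A\setminus K)$. It remains to let $A$ decrease to $K$.
\end{proof}

\section{The volume and Cantor terms}\label{s:vol}

The following result needs neither (F) nor (G).

\begin{prop}\label{p:vol}
Assume that $\mm_j(\ell_\xi,Q_\rho(x))\to h(\xi)\rho^n$ for all $\xi\in\M$, $x\in\R^n$, and $\rho>0$. Then $h$ is Lipschitz and, with $h^\infty(\xi):=\limsup_{t\to+\infty}\frac1th(t\xi)$, for every $u\in X(A)$
$$F(u,\cdot)=h(e(u))\,\Ln+h^\infty\Big(\frac{d\D^su}{d|\D^su|}\Big)|\D^su|\qquad\text{on }A.$$
\end{prop}

\begin{proof}
\emph{Step 1: other domains.} If $A^1,\dots,A^N$ are disjoint open subsets of $A'\in\A$, gluing competitors gives
$$\mm_j(\ell_\xi,A')\le\sum_i\mm_j(\ell_\xi,A^i)+c_2(|\xi|+1)\Big|A'\setminus\bigcup_iA^i\Big|.$$
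Filling $A'$ with cubes, we get $\limsup_j\mm_j(\ell_\xi,A')\le h(\xi)|A'|$. If $|\partial A'|=0$, we apply the displayed inequality to a cube $Q_\rho(x)\supset\supset A'$ and to its subsets $A'$ and $Q_\rho(x)\setminus\overline{A'}$. This gives the opposite bound for the liminf, so
\begin{equation}\label{anyA}
\mm_j(\ell_\xi,A')\to h(\xi)|A'|\qquad\text{whenever }|\partial A'|=0.
\end{equation}

\emph{Step 2: the absolutely continuous part.} Lemma~\ref{l:cell}(a), with $u=w=\ell_\xi$ and $d\to0+$, gives $F(\ell_\xi,\cdot)\ge h(\xi)\Ln$ on cubes. Conversely, fill $A$, up to a set of measure $\rho$, with finitely many coordinate cubes of side at most $\rho$ whose closures are disjoint and contained in $A$. Let $z_\rho$ be the sum of the functions given by Lemma~\ref{l:cell}(b) for $w=\ell_\xi$ on these cubes. Then
$$F(\ell_\xi+z_\rho,A)\le h(\xi)|A|+c_2(|\xi|+1)\rho,\qquad\|z_\rho\|_{L^1}\le C\rho(|\xi|+1)|A|,$$
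by \eqref{bounds} and (X3). Letting $\rho\to0+$ we conclude that $F(\ell_\xi,\cdot)=h(\xi)\Ln$.

By Lemma~\ref{l:lip}, $h$ is Lipschitz. By the same lemma, applied to $u$ and $\ell_\xi$,
$$\Big|\frac{dF(u,\cdot)}{d\Ln}-h(\xi)\Big|\le C|e(u)-\xi|\quad\text{a.e.\ in }A,$$
simultaneously for all $\xi$ in a countable dense set. Hence this density equals $h(e(u))$.

In particular $F(u,A)=\int_Ah(e(u))\,dx$ for locally Lipschitz $u$ on $\R^n$. Testing lower semicontinuity with simple laminates shows that $h$ is convex along the directions $a\odot b$. So the limsup defining $h^\infty(a\odot b)$ is a limit.

\smallskip
\emph{Step 3: upper bound for the singular part.} The functions $\xi\mapsto\sup_{s\ge t}\frac1sh(s\xi)$ are equi-Lipschitz and decrease to $h^\infty$ as $t\to+\infty$. Hence for every $\eta>0$ there is $C_\eta$ with $h(\xi)\le h^\infty(\xi)+\eta|\xi|+C_\eta$. Let $A'\subset\subset A$ be open, with $|\D u|(\partial A')=0$. We mollify $u$ and use lower semicontinuity and Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP} to get
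$$F(u,A')\le\int_{A'}\Big(h^\infty\Big(\frac{d\D u}{d|\D u|}\Big)+\eta\Big)d|\D u|+C_\eta|A'|.$$
The inequality extends to Borel sets. Restricting it to Lebesgue-negligible sets and letting $\eta\to0+$ gives the required upper bound.

\smallskip
\emph{Step 4: blow-up.} By Besicovitch's theorem and (X5), for $|\D^su|$-a.e.\ $x$ there are $\theta\ge0$ and $\Xi=a\odot b$, with $|\Xi|=1$, such that as $r\to0+$ the quantities
$$r^n,\qquad\big|\D u-\Xi|\D u|\big|(B_r(x)),\qquad\big|F(u,\cdot)-\theta|\D u|\big|(B_r(x))$$
are all $o(|\D u|(B_r(x)))$. By \cite[Theorem 2.5]{Pre} we may also assume that there are $r_i\to0+$ and $\beta_i>0$ such that $\beta_i|\D u|(x+r_i\,\cdot)$ converges locally weakly$^*$ to a nonzero Radon measure $\lambda$ on $\R^n$. We have to prove that $\theta\ge h^\infty(\Xi)$.

Note that $\beta_ir_i^n\to0$, and that $\beta_iF(u,x+r_i\,\cdot)$ converges locally weakly$^*$ to $\theta\lambda$. By (X3) there are $a_i\in\Nn$ such that a subsequence of
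$$u_i(y):=\beta_ir_i^{n-1}u(x+r_iy)-a_i(y)$$
converges in $L^1_{\rm loc}(\R^n,\R^m)$ to a function $v$ with $\D v=\Xi\lambda$.

Let $R$ be an open rectangle and let $\ell$ be an affine map with $e(\ell)=t\Xi$, $t>0$. Define $w_i$ by $\ell(y)=\beta_ir_i^{n-1}w_i(x+r_iy)-a_i(y)$, so that $e(w_i)=t\Xi/(\beta_ir_i^n)$. We apply Lemma~\ref{l:cell}(a) and \eqref{anyA} to $u$ and $w_i$ on $x+r_iR$, with $r_id$ in place of $d$, and multiply by $\beta_i$. Letting $i\to+\infty$ and then $d\to0+$, we find
\begin{equation}\label{rect}
t\,h^\infty(\Xi)|R|\le\theta\lambda(\overline R)+C\limsup_{d\to0+}\frac1d\|v-\ell\|_{L^1(R_d)}.
\end{equation}

\emph{Step 5: the form of $v$.} We show that, up to an element of $\Nn$,
\begin{equation}\label{form}
v(y)=\psi_1(y\cdot b)\,a+\psi_2(y\cdot a)\,b,
\end{equation}
with $\psi_1,\psi_2$ nondecreasing. The second term is present only in the $BD$ setting with $a,b$ independent. In the $BV$ setting this is immediate from $Dv=(a\otimes b)\lambda$.

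In the $BD$ setting the result is due to De Philippis and Rindler (see \cite{DPR2}); we recall the argument. For $p,q\in\R^n$ the compatibility conditions for a symmetric gradient give
$$(\Xi q\cdot q)\,\partial_p^2\lambda+(\Xi p\cdot p)\,\partial_q^2\lambda=2(\Xi p\cdot q)\,\partial_p\partial_q\lambda .$$
If $p$ is orthogonal to $a$ and $b$, then $\Xi p=0$, so $\partial_p^2\lambda=0$. The mollifications of $\lambda$ are then nonnegative and affine on whole lines in direction $p$, whence $\partial_p\lambda=0$. This settles the case where $a$ and $b$ are parallel.

Otherwise choose $p,q$ with $a\cdot p=b\cdot q=1$ and $b\cdot p=a\cdot q=0$. We get $\partial_p\partial_q\lambda=0$, so $\lambda=\mu_1(y\cdot b)+\mu_2(y\cdot a)$ for two signed Radon measures on $\R$. Since $\lambda\ge0$, we have $\langle\mu_1,\alpha_1\rangle+\langle\mu_2,\alpha_2\rangle\ge0$ for all smooth compactly supported probability densities $\alpha_1,\alpha_2$. Moving the constant $\inf_{\alpha_1}\langle\mu_1,\alpha_1\rangle$ from $\mu_1$ to $\mu_2$ makes both measures nonnegative. Their primitives give \eqref{form}.

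\smallskip
\emph{Step 6: lower bound for the singular part.} We use thin rectangles, as in \cite{BFM,CFV}. Since $\lambda\ne0$, we may assume that $\psi_1$ is not constant and that $|b|=1$. Choose $s_1$ such that
$$t_\delta:=\frac1\delta\big(\psi_1(s_1+\tfrac\delta2)-\psi_1(s_1-\tfrac\delta2)\big)$$
has a positive liminf as $\delta\to0+$; this holds for $D\psi_1$-a.e.\ $s_1$. We only use values of $\delta$ for which $\psi_1$ is continuous at $s_1\pm\frac\delta2$. Choose $s_2$ at which $\psi_2$ has a finite derivative $t'\ge0$, and a point $y_0$ with $y_0\cdot b=s_1$ and $y_0\cdot a=s_2$. If the second term in \eqref{form} is absent, set $t':=0$ and ignore $s_2$.

Fix $N$, and let $R$ be a rectangle centred at $y_0$, with side $\delta$ in direction $b$ and sides $N\delta$ in the other directions. We obtain $\ell$ from $v$ by replacing $\psi_1$ by its affine interpolant at $s_1\pm\frac\delta2$, and $\psi_2$ by its tangent at $s_2$. Then $e(\ell)=(t_\delta+t')\Xi$.

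The error in $\psi_1$ is at most $t_\delta\delta$ on $R$, and it tends to zero at the two faces orthogonal to $b$. The other faces have total area $2(n-1)|R|/(N\delta)$. The error in $\psi_2$ is $o(\delta)$, uniformly on $R$. Moreover, the functions $(\psi_2(s_2+\delta s)-\psi_2(s_2))/\delta$ converge locally uniformly to $t's$, so their derivatives converge weakly$^*$ to the constant $t'$. Hence, as $\delta\to0+$,
$$\limsup_{d\to0+}\frac1d\|v-\ell\|_{L^1(R_d)}\le\Big(\frac{Ct_\delta}N+o(1)\Big)|R|,\qquad\lambda(\overline R)=(t_\delta+t'+o(1))|R|.$$
Dividing \eqref{rect} by $(t_\delta+t')|R|$ and letting $\delta\to0+$, we get $h^\infty(\Xi)\le\theta+C/N$. As $N$ is arbitrary, the proof is complete.
\end{proof}

\section{The surface term}\label{s:surf}

\begin{prop}\label{p:surf}
Assume that $\mm_j(u_{x,\zeta,\nu},Q_\rho^\nu(x))\to h(\zeta,\nu)\rho^{n-1}$ for all $x,\zeta,\nu,\rho$. Then for every $u\in X(A)$
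$$F(u,\cdot)\res J_u=h([u],\nu_u)\,\hs\res J_u .$$
\end{prop}

\begin{proof}
Let $\mu:=F(u,\cdot)$. By \eqref{bounds} we can write $\mu\res J_u=\theta\,\hs\res J_u$. Fix $x\in J_u$ at which (X2) holds for $\mu$ and for $|\D u|$. Set $\zeta:=[u](x)$, $\nu:=\nu_u(x)$, $w:=u^-(x)+u_{x,\zeta,\nu}$, and $R^\rho:=Q^\nu_\rho(x)$. Then
$$\|u-w\|_{L^1(R^\rho)}=o(\rho^n),\qquad\mu(R^\rho)=(\theta(x)+o(1))\rho^{n-1}.$$
Lemma~\ref{l:cell}(a) on $R^\rho$, with $d=\delta\rho$, gives $h(\zeta,\nu)\le\theta(x)+C|\zeta|\delta$ in the limit $\rho\to0+$. Hence $h(\zeta,\nu)\le\theta(x)$.

Suppose that the inequality is strict. Let $z$ be given by Lemma~\ref{l:cell}(b) for $w$ and the cube $R^{(1-2\delta)\rho}$. Take a cut-off function $\varphi\in C_c^\infty(R^\rho)$ with $\varphi=1$ on $R^{(1-\delta)\rho}$ and $|\nabla\varphi|\le C/(\delta\rho)$, and set $v:=\varphi w+(1-\varphi)u+z$. Using \eqref{bounds} and (X2) outside the closure of $R^{(1-2\delta)\rho}$, we obtain
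$$F(v,R^\rho)\le\big(h(\zeta,\nu)+C|\zeta|\delta+o(1)\big)\rho^{n-1}.$$
We fix $\delta$ small and take $r=\sqrt n\,\rho$. Since $\mu(\overline B_r(x))=O(\rho^{n-1})$, there is $\gamma>0$ such that $x$ belongs to the set $G_\gamma$ of points with the following property: for all small $r$ there is $v\in X(A)$, with $v-u$ compactly supported in $B_r(x)$, such that
$$F(v,\overline B_r(x))\le(1-\gamma)\,\mu(\overline B_r(x)).$$

It remains to show that $G_\gamma$ has outer measure $\mu^*(G_\gamma)=0$; the idea is that of \cite[Lemma 3.5]{BFM}. Let $\sigma>0$. By the Vitali covering theorem for Radon measures \cite[Theorem 2.8]{Mat}, there are finitely many disjoint closed balls in $A$ as above, with radii at most $\sigma$ and total measure at least $\frac12\mu^*(G_\gamma)$. Modifying $u$ in each of them, we get a function $u_\sigma$ with
$$F(u_\sigma,A)\le F(u,A)-\tfrac\gamma2\mu^*(G_\gamma),\qquad\|u_\sigma-u\|_{L^1(A)}\le C\sigma F(u,A),$$
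where the second estimate follows from (X3) and \eqref{bounds}. Letting $\sigma\to0+$, lower semicontinuity gives $\mu^*(G_\gamma)=0$. Since $\mu\ge c_1|\D u|$, the set $G_\gamma\cap J_u$ is $\hs$-negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
Let $\e_j\to0+$. By Proposition~\ref{p:comp} we may assume that the rescaled functionals associated with $(f,g)$, $(f,g_0)$, and $(f^\infty,g)$ $\Gamma$-converge to $F$, $F_0$, and $F_\infty$. Since $g_0$ and $f^\infty$ are positively $1$-homogeneous, the changes of variables $u(y)=\e_jv(y/\e_j)$ and $u(y)=v(y/\e_j)$ show that the minimum values for the second and third sequence are
$$\e_j^n\,\mm^{f,g_0}\big(\ell_\xi,Q_{\rho/\e_j}(x/\e_j)\big)\quad\text{and}\quad\e_j^{n-1}\,\mm^{f^\infty,g}\big(u_{x/\e_j,\zeta,\nu},Q^\nu_{\rho/\e_j}(x/\e_j)\big).$$
By \eqref{cell}, with $x/\rho$ in place of $x$, they converge to $f_{\rm hom}(\xi)\rho^n$ and $g_{\rm hom}(\zeta,\nu)\rho^{n-1}$. Thus Proposition~\ref{p:vol} applies to $F_0$, and Proposition~\ref{p:surf} to $F_\infty$.

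By \eqref{FG} and Proposition~\ref{p:compare}, $F(u,\cdot)$ coincides with $F_0(u,\cdot)$ outside $J_u$ and with $F_\infty(u,\cdot)$ on $J_u$. Hence $F=E_{\rm hom}$. The limit does not depend on the subsequence, so the whole family $\Gamma$-converges \cite[Proposition 8.3]{DM}.

It remains to check the properties of the integrands. Evaluating $F$ on $\ell_\xi$ and on $u_{0,\zeta,\nu}$, and using \eqref{bounds} and lower semicontinuity, we see that $f_{\rm hom}\in\mathcal F$ and $g_{\rm hom}\in\mathcal G$. By \eqref{FG} and the homogeneity of $E^{f^\infty,g_0}$, for $t\ge1$
$$\Big|\frac1t\mm^{f,g_0}(\ell_{t\xi},Q_r(rx))-\mm^{f^\infty,g_0}(\ell_\xi,Q_r(rx))\Big|\le\Big(C\eta(|\xi|+1)+\frac{C_\eta}t\Big)r^n.$$
This gives \eqref{cellinf}, and (F) for $f_{\rm hom}$.

Finally, $g_{\rm hom}$ is Lipschitz in $\zeta$ by Lemma~\ref{l:lip}. Lower semicontinuity on piecewise constant functions implies that it is subadditive in $\zeta$, and that its $1$-homogeneous extension in $\nu$ is convex (see \cite[Section 5.2]{AFP}). So the functions $\frac1tg_{\rm hom}(t\zeta,\nu)$ are equi-Lipschitz on $\{|\zeta|=|\nu|=1\}$. By subadditivity they converge, as $t\to0+$, to their supremum over $t$. The convergence is then uniform, which is (G).
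\end{proof}

\section{Stochastic homogenisation}\label{s:stoc}

We use the Subadditive Ergodic Theorem \cite{AK} in the following form. Let $(\sigma_z)_{z\in\Z^d}$ be a group of $P$-preserving transformations, and let $\mu(\om,I)$ be defined for the half-open boxes $I\subset\R^d$ with integer vertices. Suppose that $\mu$ is measurable in $\om$ and subadditive on finite partitions into boxes, that $\mu(\om,I+z)=\mu(\sigma_z\om,I)$, and that $0\le\mu(\om,I)\le c\,\mathcal L^d(I)$. Then $(2i)^{-d}\mu(\om,[-i,i)^d)$ converges almost surely as $i\to+\infty$.

The two cell problems can be treated at once.
\begin{itemize}
\item In the \emph{volume case} we set $d:=n$, $p:=\xi\in\M$, $R:=\mathrm{Id}$, and $w_{y,p}:=\ell_\xi(\cdot-y)$.
\item In the \emph{surface case} we set $d:=n-1$, $p:=(\zeta,R)\in\R^m\times O(n)$, and $w_{y,p}:=u_{y,\zeta,Re_n}$, and we assume that $f(\om,x,0)=0$.
\end{itemize}
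In both cases we define
$$S_\om(y,r,p):=r^{-d}\,\mm^{f,g}_\om(w_{y,p},y+rRQ).$$
This is measurable in $\om$ by Lemma~\ref{l:meas}, and $S_\om(y+z,r,p)=S_{\tau_z\om}(y,r,p)$ for $z\in\Z^n$.

\begin{prop}\label{p:erg}
Let $f,g,k$ be stationary random integrands. In both cases there is a set $\Omega'$ of probability one such that, for all $\om\in\Omega'$, $x\in\R^n$, and $p$, the limit $\lim_{r\to+\infty}S_\om(rx,r,p)$ exists and is independent of $x$. It is continuous in $p$, measurable in $\om$, and invariant under $(\tau_z)$.
\end{prop}

\begin{proof}
The $(n-1)$-dimensional process in Step 2 and the use of the pointwise ergodic theorem in Step 3 follow \cite{ACR,CDSZstoc}.

\smallskip
\emph{Step 1: a deterministic estimate.} Let $p,p'$ have norm at most $L$, let $0<\delta<\frac16$, and suppose that
\begin{equation}\label{close}
\frac{|y-y'|}r+\sqrt n\,|p-p'|\le\delta .
\end{equation}
We claim that, with $C_L$ depending also on $L$,
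\begin{equation}\label{one}
S_\om(y,r,p)\le S_\om(y',(1-3\delta)r,p')+C_L\delta .
\end{equation}
The cube $V':=y'+(1-3\delta)rR'Q$ is compactly contained in $V:=y+rRQ$ and contains $y+(1-5\delta)rRQ$. We extend a competitor on $V'$ by $w_{y,p}$ on $V\setminus V'$. The additional energy is at most
$$E^{f,g}(w_{y,p},V\setminus\overline{V'})+c_2\int_{\partial V'}|w_{y,p}-w_{y',p'}|\,d\hs,$$
where the integral involves the outer trace of $w_{y,p}$. In the volume case $|w_{y,p}-w_{y',p'}|\le C_L\delta r$ on $V$, and both terms are at most $C_L\delta r^n$. In the surface case the first term is at most $C_L\delta r^{n-1}$, because $f(\om,x,0)=0$. The two data differ by at most $\delta$ outside the slab $\{|(\cdot-y')\cdot R'e_n|\le C\delta r\}$, which meets $\partial V'$ in a set of area at most $C\delta r^{n-1}$. This proves \eqref{one}.

Now let $\delta<\frac1{12}$, let $M$ be a positive integer, and let $r\ge M/\delta$. For every $\delta'\in[\delta,2\delta]$ we may apply \eqref{one} with $\delta'$ in place of $\delta$. We may also apply it with the roles of the two cubes exchanged, the outer side being $r/(1-3\delta')$. In each case we can choose $\delta'$ so that the side of the cube centred at $y'$ is a multiple of $2M$. Thus \eqref{close} implies
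\begin{equation}\label{sandwich}
\inf_{2Mi\ge r/2}S_\om(y',2Mi,p')-C_L\delta\le S_\om(y,r,p)\le\sup_{2Mi\ge r/2}S_\om(y',2Mi,p')+C_L\delta,
\end{equation}
where $i$ ranges over the integers.

\smallskip
\emph{Step 2: rational parameters and cubes centred at the origin.} The parameters $p$ with rational entries are dense, since rational orthogonal matrices are dense in $O(n)$. Fix such a $p$, and let $M$ be a positive integer such that $MR$ has integer entries, with $M=1$ in the volume case.

In the volume case set $\mu(\om,I):=\mm^{f,g}_\om(\ell_\xi,\operatorname{int}I)$ and $\sigma_z:=\tau_z$. In the surface case set
$$\mu(\om,I):=\mm^{f,g}_\om\big(w_{0,p},MR(\operatorname{int}I\times(-c_I,c_I))\big),\qquad\sigma_z:=\tau_{MR(z,0)},$$
where $2c_I$ is the length of the longest side of $I\subset\R^{n-1}$. Covariance follows from stationarity, and the bound from using $w_{0,p}$ as a competitor. For subadditivity we glue competitors on the smaller boxes and use $w_{0,p}$ on the rest. This has no cost: in the volume case the rest is negligible, and in the surface case it meets the jump set of $w_{0,p}$ in an $\hs$-negligible set. Therefore
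$$Y_p(\om):=\lim_{i\to+\infty}S_\om(0,2Mi,p)$$
exists for all rational $p$ and all $\om$ in a set $\Omega_0$ of probability one. Intersecting its translates, we may assume that $\Omega_0$ is invariant. By \eqref{sandwich} with $y=z\in\Z^n$, $y'=0$, and $p'=p$, we have $Y_p(\tau_z\om)=Y_p(\om)$ on $\Omega_0$.

\smallskip
\emph{Step 3: general centres and parameters.} For rational $p'$ and $\delta$, and $l\in\mathbb N$, let
$$G_l:=\{\om\in\Omega_0:|S_\om(0,2Mi,p')-Y_{p'}(\om)|\le\delta\text{ for all }i\ge l\},$$
with $M$ corresponding to $p'$. These sets increase to $\Omega_0$. By the pointwise ergodic theorem for $\Z^n$ (see \cite[Chapter 6]{Kre}), the proportion of the points $z\in\Z^n\cap[-N,N]^n$ with $\tau_z\om\in G_l$ converges almost surely as $N\to+\infty$. Its limit is the conditional probability of $G_l$ given the invariant $\sigma$-algebra, and this tends to $1$ almost surely as $l\to+\infty$. Let $\Omega'\subset\Omega_0$ be an invariant set of probability one on which these facts hold for all rational $p'$ and $\delta$.

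Fix $\om\in\Omega'$, $x$, $p$, and a rational $\delta<\frac1{12}$, and choose a rational $p'$ with $\sqrt n\,|p-p'|\le\delta/2$. For large $r$, the ball $B_{\delta r/2}(rx)$ contains a fixed positive proportion of the integer points of $[-(|x|+1)r,(|x|+1)r]^n$. Hence we can fix $l$ so that, for all large $r$, this ball contains a point $z\in\Z^n$ with $\tau_z\om\in G_l$. Applying \eqref{sandwich} with $y=rx$ and $y'=z$, and using the invariance of $Y_{p'}$, we get
$$\limsup_{r\to+\infty}|S_\om(rx,r,p)-Y_{p'}(\om)|\le(C_L+1)\delta .$$
Since $\delta$ is arbitrary and $Y_{p'}(\om)$ does not depend on $x$, all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The functions $f^\infty$ and $g_0$ are stationary random integrands, being pointwise limits of such, and $f^\infty(\om,x,0)=0$. We apply Proposition~\ref{p:erg} to $(f,g_0)$ in the volume case and to $(f^\infty,g)$ in the surface case. Then Theorem~\ref{t:det} applies for almost every $\om$. In the ergodic case the limits are almost surely constant for rational parameters, hence for all parameters by continuity. The statement on expectations follows by dominated convergence.
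\end{proof}

\begin{proof}[Proof of Theorem \ref{t:other}]
The integrands of $\widetilde E_\e(\om)$ belong to $\mathcal F,\mathcal G,\mathcal K$. By the change of variables $u(y)=\e v(y/\e)$, its minimum value on $Q_\rho(x)$ with datum $\ell_\xi$ is $\e^n\mm_\om^{f,g}(\ell_\xi,Q_{\rho/\e}(x/\e))$. By Proposition~\ref{p:erg}, almost surely this converges to $h(\om,\xi)\rho^n$ for all $\xi,x,\rho$. Propositions \ref{p:comp} and \ref{p:vol} then identify the $\Gamma$-limit of every convergent subsequence.
\end{proof}

\section{Failure of homogenisation without uniformity}\label{s:ex}

Let $n=2$, $m=1$, $k\equiv+\infty$, and $A=(0,1)^2$. We divide the plane into the columns of the first kind, where $y_1\in[0,\frac12)+\Z$, and the remaining columns, of the second kind. Given Borel functions $T(t)\ge0$ and $\gamma(t,s)\in[s,2s]$, we define
\begin{align*}
f(y,\xi)&:=|\xi_1|+2|\xi_2|,& g(y,\zeta,\nu)&:=|\zeta||\nu_1|+\gamma(y_2,|\zeta|)|\nu_2|&&\text{(first kind)},\\
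f(y,\xi)&:=|\xi_1|+|\xi_2|+(|\xi_2|-T(y_2))^+,& g(y,\zeta,\nu)&:=|\zeta||\nu_1|+2|\zeta||\nu_2|&&\text{(second kind)}.
\end{align*}
These integrands belong to $\mathcal F$ and $\mathcal G$ with $c_1=1$ and $c_2=3$. Large jumps can be cheap in the columns of the first kind, and moderate slopes are cheap in the others. The next lemma shows that at certain scales the two savings cannot be combined.

\begin{lem}\label{l:low}
Let $\e,\beta,\overline T>0$ satisfy $\e\overline T\le\beta$. Assume that for $0<t<1/\e$
$$T(t)\le\overline T,\qquad\gamma(t,s)\ge\min\{2s,s+\beta\}-\varrho(t),$$
where $\varrho\ge0$ vanishes outside a countable set and has sum $\overline\varrho$ on $(0,1/\e)$. Let $w\in SBV(A)$ depend only on $x_2$ and be nondecreasing, with total increment $\Delta$. If $u=w$ near $\partial A$, then
$$E_\e(u,A)\ge\frac\e2\Big\lfloor\frac1\e\Big\rfloor(3\Delta-\overline\varrho).$$
\end{lem}

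\begin{proof}
We may assume that $u\in SBV(A)$. Consider a strip $\Sigma=(\e i,\e(i+1))\times(0,1)\subset A$. For a.e.\ $x_1\in(\e i,\e(i+\frac12))$ the slices $p:=u(x_1,\cdot)$ and $q:=u(x_1+\frac\e2,\cdot)$ belong to $SBV(0,1)$ and equal $w$ near $0$ and $1$. Their energies are
$$\mathrm I:=2\int_0^1|p'|+\sum_t\gamma(\tfrac t\e,|[p](t)|),\qquad\mathrm{II}:=\int_0^1\big(|q'|+(|q'|-T(\tfrac t\e))^+\big)+2\sum_t|[q](t)|.$$
Let $J$ be the finite set where $[p]\ge\beta$, and let $\varphi:=(1-\dist(\cdot,J)/\e)^+$, with $\varphi:=0$ if $J$ is empty. Then $0\le\varphi\le1$, $|\varphi'|\le1/\e$, and $\int\varphi\le\e\,\#J$. Comparing the absolutely continuous parts and the jumps separately, we find
$$\mathrm I\ge\int(2-\varphi)\,dDp+\beta\,\#J-\overline\varrho,\qquad\mathrm{II}\ge\int(1+\varphi)\,dDq-\e\overline T\,\#J.$$
Adding and integrating by parts,
$$\mathrm I+\mathrm{II}\ge3\Delta-\overline\varrho-\frac1\e\int_0^1|p-q|\ge3\Delta-\overline\varrho-\frac1\e|D_1u|(\Sigma).$$
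By slicing, $E_\e(u,\Sigma)$ is the sum of $|D_1u|(\Sigma)$ and of the integral of $\mathrm I+\mathrm{II}$ with respect to $x_1$. Hence $E_\e(u,\Sigma)\ge\frac\e2(3\Delta-\overline\varrho)$, and we sum over the strips.
\end{proof}

Suppose that the hypotheses of the lemma hold along a sequence $\e_l\to0+$, with $\overline\varrho\to0$. By Lemma~\ref{l:cell}(a), with $u=w$ and $d\to0+$, every $\Gamma$-limit $F$ of a subsequence of $(E_{\e_l})$ satisfies
\begin{equation}\label{32}
F(w,A)\ge\tfrac32\Delta .
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:ex}]
(a) Let $N_1:=2$ and $N_{l+1}:=N_l^5$. Let $(T_i)_{i\in\Z}$ be independent random variables which take the value $N_l^3$ with probability $c/N_l$, where $c$ is the normalising constant. Set
$$T(t):=T_{\lfloor t\rfloor},\qquad\gamma(t,s):=\min\{2s,s+1\}.$$
The integrands are stationary and ergodic for the shifts on the product space. We have $g=g_0$ for $|\zeta|\le1$, and $f$ differs from $f^\infty=|\xi_1|+2|\xi_2|$ by at most $T(y_2)$. So the properties in the statement hold. Let $w:=2$ for $x_2>\frac12$ and $w:=0$ otherwise.

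Take first $\e_l:=N_l^{-3}$. The probability that $T_i>N_l^3$ for some $0\le i<N_l^3$ is at most $CN_l^{-2}$. By the Borel--Cantelli lemma, almost surely Lemma~\ref{l:low} applies for large $l$, with $\beta=1$, $\overline T=N_l^3$, and $\varrho=0$. Along this sequence \eqref{32} gives the lower bound $3$.

Take now $\e_l:=N_l^{-2}$. The interval $(\frac12,\frac12+N_l^{-1/2})$ contains at least $N_l^{3/2}-2$ intervals $(\e_li,\e_l(i+1))$. By the Borel--Cantelli lemma, almost surely for large $l$ one of them has $T_i=N_l^3$. In the rescaled columns of the first kind let $u_l$ jump from $0$ to $2$ at height $\e_li$. In the other columns let $u_l$ grow from $0$ to $2$ with slope $N_l^3$, starting at that height; this takes a length $2N_l^{-3}\le\e_l$. Then $u_l\to w$ in $L^1(A)$. The two kinds of columns contribute $\frac32$ and $1$ to the energy, and the vertical interfaces contribute $O(N_l^{-3}/\e_l)=o(1)$. Along this sequence the $\Gamma$-limsup at $w$ is at most $\frac52<3$.

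\smallskip
(b) For $l\ge1$ let $b_l:=2^{-(2l)^2}$, $\beta_l:=2^{-(2l+1)^2}$, and $t_l:=1/(l+1)$. Set $T\equiv1$ and
$$\gamma(t,s):=\max\big\{\min\{2s,s+\beta_l\},\,2s-b_l\big\}\quad\text{if }t\in t_l+\Z,$$
with $\gamma(t,s):=2s$ for all other $t$. The integrands are periodic and (F) holds. For each $t$ we have $\gamma(t,s)=2s$ for small $s$, so $g_0=|\zeta|(|\nu_1|+2|\nu_2|)$ everywhere. Let $w:=x_2/8$.

Take first $\e_l:=\beta_l$. Lemma~\ref{l:low} applies with $\beta=\beta_l$, $\overline T=1$, and $\varrho:=b_{l'}$ on $t_{l'}+\Z$ for $l'>l$. Since $\overline\varrho\le\e_l^{-1}\sum_{l'>l}b_{l'}\to0$, inequality \eqref{32} gives the lower bound $\frac3{16}$.

Take now $\e_l:=8b_l$. In the columns of the first kind let $u_l$ be the staircase which starts from $0$ and jumps by $b_l$ at the heights $\e_l(t_l+i)$, $i\ge0$. In the other columns replace each step by a ramp of slope $1$ starting at the same height. Then $u_l\to w$ uniformly. The two kinds of columns contribute $(b_l+\beta_l)/(2\e_l)\to\frac1{16}$ and $b_l/(2\e_l)=\frac1{16}$. There are at most $2/\e_l$ vertical interfaces, each costing $b_l^2/(2\e_l)$, for a total of at most $\frac1{64}$. Along this sequence the $\Gamma$-limsup at $w$ is at most $\frac9{64}<\frac3{16}$.
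\end{proof}

\section*{Appendix. Measurability of the minimum values}
\setcounter{thm}{0}
\renewcommand{\thethm}{A.\arabic{thm}}

As in \cite{CDSZ} we rely on the Projection Theorem. In $BD$ the matrix $[u]\odot\nu_u$ does not determine the pair $([u],\nu_u)$, so we recover this pair from the first moments of $u$.

\begin{lem}\label{l:meas}
Let $f,g,k$ be stationary random integrands, let $A\in\A$, and let $w\in X(A)$ with $\D^cw=0$. Then $\om\mapsto\mm^{f,g}_\om(w,A)$ is measurable.
\end{lem}

\begin{proof}
We regard $X(A)$ as a subset of the separable Banach space $L^1(A,\R^m)$. For open $O\subset A$ the map $u\mapsto|\D u|(O)$ is lower semicontinuous, so $X(A)$ is a Borel set. By the monotone class theorem, the integral with respect to $|\D u|(dx)$ of a nonnegative measurable function of $(\om,x,u)$ is measurable in $(\om,u)$.

Write $B_r:=B_r(x)\cap A$. The map $(x,u)\mapsto|\D u|(B_r)$ is Borel by the previous observation. The map $(x,u)\mapsto\D u(B_r)$ is Borel too, being a pointwise limit of integrals of test functions, which are continuous in $(x,u)$. Hence the following limits along $r=1/i$, set equal to $0$ where they do not exist, are Borel functions of $(x,u)$:
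\begin{gather*}
\alpha:=\lim\frac{\D u(B_r)}{\om_nr^n},\qquad\beta:=\lim\frac{|\D u|(B_r)}{\om_{n-1}r^{n-1}},\qquad\Xi:=\lim\frac{\D u(B_r)}{|\D u|(B_r)},\\
\Psi:=\lim\frac1{r^{n+1}}\int_{B_r}u(y)\otimes(y-x)\,dy .
\end{gather*}
The set $\Sigma$ of the pairs $(x,u)$ for which $r^{-n}|\D u|(B_r)\to+\infty$ along $r=1/i$ is also Borel.

For fixed $u$, we have $\alpha=e(u)$ almost everywhere, and $\Xi=d\D u/d|\D u|$ $|\D u|$-almost everywhere. By (X1) and (X2),
$$\hs\res J_u=\beta^{-1}|\D u|\res\{\beta>0\},\qquad|\D^cu|=|\D u|\res\{x:(x,u)\in\Sigma,\ \beta=0\}.$$
On $J_u$, $\Psi$ equals a positive dimensional constant times $[u]\otimes\nu_u$. This determines $([u],\nu_u)$ in a Borel way up to a common sign, which does not affect $g$.

It follows that $(\om,u)\mapsto E^{f,g}_\om(u,A)$ is jointly measurable. The condition that $u=w$ near $\partial A$ defines a countable union of closed sets. Thus $\{\om:\mm^{f,g}_\om(w,A)<t\}$ is the projection on $\Omega$ of a measurable subset of $\Omega\times L^1(A,\R^m)$. Since $P$ is complete, it belongs to $\mathcal T$ by the Projection Theorem \cite[III.13 and III.33]{Del}.
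\end{proof}

\end{document}
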